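\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\opt}{\textsc{opt}}
\newcommand{\din}[1]{\rho^{\mathrm{in}}_{#1}}
\newcommand{\dout}[1]{\rho^{\mathrm{out}}_{#1}}
\newcommand{\dmax}{\rho_{\max}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\BfPara}[1]{\smallskip\noindent\textbf{#1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[lemma]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}

\title{Sharper Approximations for Scheduling under\\ Job and Machine Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider makespan minimization for $n$ unit jobs with precedence constraints on machines that differ in speed and in number of processors. Every job and every machine has an in-delay and an out-delay, a transfer between machines costs the sum of the four delays involved, and jobs may be duplicated. Rajaraman, Stalfa, and Yang introduced this model and stated a bound of $O(\log^{15} n)(\opt+\dmax)$, where $\dmax$ is the largest total delay of a job or machine.

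We give a deterministic polynomial time algorithm with makespan $O(\log^5 n)(\opt+\dmax)$. For machines of unit speed and size, we lower the factor from $O(\log^9 n)$ to $O(\log^3 n)$. If, in addition, jobs have no out-delays, our factor is $O(\log n)$; the earlier factor was $O(\log^5 n)$ with no job delays at all.

We also show that the earlier reduction from job out-delays to job in-delays can increase the optimum by a factor of $\Omega(\sqrt n)$, which leaves a gap in the earlier analysis. Our algorithms treat job out-delays directly. Their main ingredient is a way to spread the jobs over time so that, at all time scales simultaneously, each connected set of nearby jobs has a common successor.
\end{abstract}

\section{Introduction}

When a computation is spread over several devices, the time spent moving intermediate results can exceed the time spent producing them. A scheduler can hide some of this latency by recomputing a result where it is needed, but each recomputation consumes capacity. The tradeoff becomes harder to manage when devices have unequal computing power and network connections, and when jobs read and write unequal amounts of data.

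Most approximation algorithms for this problem assume that all transfers take the same time~\cite{LR02,MRS20,DKR20}. If the delay may be an arbitrary function of the two jobs, no polylogarithmic approximation is known, and there are strong hardness results for schedules without duplication~\cite{DKR22,GRT26}. Rajaraman, Stalfa, and Yang~\cite{RSY} proposed an intermediate model in which the delay is a sum of contributions from the two jobs and the two machines. Their guarantees are polylogarithmic, with exponents as high as $15$, and we know of no later improvement. This paper reduces each of their guarantees for schedules with duplication listed in Table~\ref{tab}.

\subsection{Overview of our results}

\begin{definition}[\textbf{Machine delays and job delays} \cite{RSY}]
\label{def:model}
An instance has a set $V$ of $n\ge 2$ unit jobs, a (transitive) partial order $\prec$ on $V$, and a set $M$ of machines. Machine $i$ has speed $s_i$ and size $m_i$: it runs up to $m_i$ jobs at once, each for an uninterrupted period of length $1/s_i$. Each $x\in V\cup M$ has delays $\din x,\dout x\ge0$. A schedule runs at least one copy of each job. A copy of $v$ may start on $i$ at time $t$ only if every $u\prec v$ is \emph{available} to it, meaning that a copy of $u$ has finished on $i$ by time $t$, or on some machine $j$ by time $t-(\dout j+\dout u+\din i+\din v)$. We write $\opt$ for the minimum makespan and $\dmax=\max_{x\in V\cup M}(\din x+\dout x)$.
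\end{definition}

\BfPara{Unit machines (Section~\ref{sec:unit})}
We say that the machines are \emph{unit} if $s_i=m_i=1$ for all $i$. Our first result allows all four kinds of delay on such machines.

\begin{theorem}
\label{thm:unit}
On unit machines with arbitrary machine and job delays, a schedule of makespan $O(\log^3 n)(\opt+\dmax)$ can be computed in deterministic polynomial time.
\end{theorem}

Two of the three logarithms are due to job out-delays. Without them, we come within a doubly logarithmic factor of the $O(\log\rho/\log\log\rho)$ guarantee of Lep\`ere and Rapine~\cite{LR02} for a single uniform delay $\rho$.

\begin{theorem}
\label{thm:noout}
Suppose the machines are unit and $\dout v=0$ for every job $v$. Let $\rho=4+\min\{\dmax,n\}$. A schedule of makespan $O(\log\rho)(\opt+\dmax)$ can be computed in deterministic polynomial time. If all machines have the same delays, the factor is $O(\log\rho/\log\log\rho)$.
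\end{theorem}

\BfPara{Related multiprocessor machines (Section~\ref{sec:general})}
Our main result places no restriction on the instance. It improves the main theorem of~\cite{RSY} by a factor of $\log^{10}n$.

\begin{theorem}
\label{thm:general}
On machines of arbitrary speeds and sizes with arbitrary machine and job delays, a schedule of makespan $O(\log^5 n)(\opt+\dmax)$ can be computed in deterministic polynomial time.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{llcc}
\hline
Machines & Delays & \cite{RSY} & This paper\\
\hline
related multiprocessors & all & $\log^{15}n$ & $\log^5 n$\\
unit & all & $\log^9 n$ & $\log^3 n$\\
unit & job delays, uniform machine delays & $\log^6 n$ & $\log^3 n$\\
unit & machine delays only & $\log^5 n$ & $\log\rho$\\
unit & job in-delays, uniform machine delays & $\log n$ & $\log\rho/\log\log\rho$\\
\hline
\end{tabular}
\caption{Factors multiplying $\opt+\dmax$, up to constants.}
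\label{tab}
\end{table}

\BfPara{Job out-delays (Section~\ref{sec:gap})}
The algorithms of~\cite{RSY} first add each out-delay to the corresponding in-delay and then set it to zero. This step is sound for machines, and we use it. For jobs, we give an instance on which it raises the optimum by a factor of $\Omega(\sqrt n)$, contrary to~\cite[Claim~6.1.3]{RSY}. The first three earlier bounds in Table~\ref{tab} depend on that claim. Our proofs do not, so they also establish that those bounds are attainable.

\subsection{Overview of our techniques}

As in~\cite{MRS20,RSY}, we group similar machines and solve a linear program that gives each job a tentative completion time and a distribution over groups. The main differences lie in how these times become a schedule.

\BfPara{The linear program (Section~\ref{sec:lp})}
A copy of a job may force copies of its predecessors onto the same machine, and these may force further copies. Our program follows such implications, and it limits the number of forced copies at every time scale.

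\BfPara{Sliding windows (Section~\ref{sec:round})}
Lep\`ere and Rapine run a job together with its missing predecessors whenever a large enough fraction of this set is new. We let each job repeat this test at a rate set by its own delay, in a window ending at its own tentative time. Delays of different magnitudes then share one time axis. As a result, the number of repetitions and the number of groups contribute additively to the makespan.

\BfPara{Recursive allocation (Section~\ref{sec:layout})}
A job with a large out-delay may need to be copied to many machines that keep exchanging other results. To arrange this, we repeatedly halve the time axis and split each half into connected components. Each component receives a portion of the machines proportional to its work, as in the proportional mapping of Pothen and Sun~\cite{PS93}. Before each half begins, the machines recompute the results that would arrive too late.

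\BfPara{Common successors (Section~\ref{sec:retime})}
Recomputation is cheap when all jobs of a component precede one nearby job, because the constraints for that job then bound the whole component. We enforce this by inserting a gap between comparable jobs whose successor sets meet a sample differently. Sampling of reachability sets is a familiar tool~\cite{Coh97,JLS19}. The point here is that the gaps for all time scales together cost only a factor of $O(\log^2 n)$. The proof is a telescoping sum over scales, similar in spirit to the one in~\cite{FRT04}.

\subsection{Related work}

\BfPara{Scheduling without delays}
List scheduling gives a $2$-approximation on identical machines~\cite{Gra66}, and its analysis extends to jobs preassigned to groups of machines~\cite{Jaf80}. Chudak and Shmoys~\cite{CS99} choose the groups by linear programming and obtain $O(\log m)$ for $m$ related machines. Li~\cite{Li17} improves this to $O(\log m/\log\log m)$. Our rules for choosing a group are adapted from~\cite{CS99}.

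\BfPara{Uniform delays}
Papadimitriou and Yannakakis~\cite{PY90} use duplication to obtain a $2$-approximation with unboundedly many machines. Their count of recent predecessors also underlies our lower bounds. The algorithm of~\cite{LR02} handles a bounded number of identical machines, and~\cite{LPS22} gives a near-linear time version. Maiti, Rajaraman, Stalfa, Svitkina, and Vijayaraghavan~\cite{MRS20} obtain an asymptotic factor of $O(\log m\log\rho/\log\log\rho)$ on related machines. They also remove duplication at a polylogarithmic cost. Davies, Kulkarni, Rothvoss, Tarnawski, and Zhang~\cite{DKR20} obtain $O(\log\rho\log m)$ without duplication on identical machines. The clustering steps in these last two papers are the closest precedents for Section~\ref{sec:retime}; both work at a single time scale.

\BfPara{Non-uniform delays}
Unique Machine Precedence Scheduling reduces to scheduling without duplication under job-job delays~\cite{DKR22} and under job-machine delays~\cite{RSY}. Guruswami, Ren, and Tang~\cite{GRT26} recently showed that it is NP-hard to approximate within any constant, even for unit jobs. These reductions use delays that are not additive.

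\subsection{Discussion and open problems}

We do not know whether our exponents are optimal. In particular, it is open whether job out-delays admit a logarithmic factor on unit machines. Like the corresponding theorems of~\cite{RSY}, ours assume unit jobs, allow duplication, and carry the additive term $\dmax$. We do not address schedules without duplication.

\section{Machine Delays and Job Delays on Unit Machines}
\label{sec:unit}

This section proves Theorems~\ref{thm:unit} and~\ref{thm:noout}. Sections~\ref{sec:groups} and~\ref{sec:lp} allow arbitrary speeds and sizes, since Section~\ref{sec:general} uses them as well.

Logarithms are binary. A function $f$ on $V$ is \emph{monotone} if $u\prec v$ implies $f(u)\le f(v)$. A set of jobs is \emph{connected} if the graph joining its comparable pairs is connected.

\subsection{Grouping machines and rounding delays}
\label{sec:groups}

Choose the unit of time so that the largest speed is $1$. Then $1\le\opt\le n$. If $\dmax\ge n$, running all jobs on a fastest machine proves all three theorems, so assume $\dmax<n$. An optimal schedule uses no machine of speed below $1/n$, and needs no two copies of a job on the same machine. Hence we may assume $s_i\ge1/n$ and $m_i\le n$.

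We remove machine out-delays by the shift of~\cite[Section~6]{RSY}. Give machine $i$ in-delay $\rho_i=\din i+\dout i$ and out-delay $0$. Postponing everything on each machine $i$ by $\dout i$ turns a schedule of the original instance into one of the new instance. Postponing by $\dmax-\dout i$ does the converse. Thus the new instance has a schedule of makespan at most $\opt+\dmax$, and converting back costs another $\dmax$. From now on we work with the new instance, while $\opt$ retains its original meaning.

For each machine, round $1+\rho_i$ down to a power of two, and round $s_i$ and $m_i$ up to powers of two. Machines with the same rounded triple $(\bar\rho_k,\bar s_k,\bar m_k)$ form group $k$. Let $n_k$ be the number of these machines, and set
\[
\delta_k=\max\{\bar\rho_k,1/\bar s_k\},\qquad c_k=\bar s_k\bar m_k,\qquad Q_k=n_kc_k .
\]
The number $K$ of groups is $O(\log^3n)$. On unit machines it is at most $1+\log(1+\dmax)$.

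Let $a_v$ and $b_v$ be $\max\{1,\din v\}$ and $\max\{1,\dout v\}$, respectively, rounded down to powers of two. For $u\prec w$, define $d_k(u,w)=\max\{\delta_k,a_w,b_u\}$. Every machine $i$ of group $k$ satisfies
\begin{equation}
\label{eq:rounded}
d_k(u,w)\le \rho_i+\din w+\dout u+1/s_i,\qquad
\rho_i<2\delta_k,\qquad \din w<2a_w,\qquad \dout u<2b_u .
\end{equation}
A \emph{$(k,\ell)$-path} is a chain $u_1\prec\dots\prec u_h$ with $d_k(u_j,u_{j+1})\ge\ell$ for all $j<h$.

\subsection{The linear program}
\label{sec:lp}

Let $T\ge1+\dmax$ be a power of two. A \emph{scale} is a power of two in $[1,T]$; there are $J=1+\log T$ scales. The program $\LP(T)$ uses only the groups with $\delta_k\le T$, so every $d_k(u,w)$ is a scale. All variables are nonnegative, and $\ell$ ranges over the scales.
\begin{align}
&C_v\le T,\qquad \textstyle\sum_kx_{v,k}=1,\qquad y_{v,v,k}=x_{v,k} &&\forall v,k \label{lp:basic}\\
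&\textstyle \ell\sum_k e_{u,v,k,\ell}\le C_v-C_u &&\forall \ell,\ u\prec v \label{lp:early}\\
&y_{u,v,k}\ge y_{w,v,k}-e_{u,v,k,\ell} &&\forall k,\ u\prec w\preceq v,\ \ell\le d_k(u,w) \label{lp:local}\\
&\textstyle\sum_{u\in A}(y_{u,v,k}-e_{u,v,k,\ell})\le \ell c_k\,x_{v,k} &&\forall v,k,\ell,\ A\subseteq\{u:u\prec v\} \label{lp:size}\\
&\textstyle\sum_{u\in A}(y_{u,v,k}-e_{u,v,k,\ell})\le \ell\bar s_k\,x_{v,k} &&\forall v,k,\ell,\ (k,\ell)\text{-paths }A\subseteq\{u:u\prec v\} \label{lp:path}\\
&\textstyle q_u\ge\sum_k y_{u,v,k}/Q_k &&\forall u\preceq v \label{lp:price}\\
&\textstyle\sum_u q_u\le KT \label{lp:load}
\end{align}

\BfPara{Variables}
In the intended solution, $C_v$ is the time at which the first copy of $v$ finishes, and $x_{v,k}=1$ if that copy runs in group $k$. When $x_{v,k}=1$, the variable $y_{u,v,k}$ records that the same machine ran $u$ beforehand, and $e_{u,v,k,\ell}$ records that $C_v-C_u\ge\ell$. The variable $q_u$ pays for the capacity used by copies of $u$.

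\BfPara{Constraints}
Constraint~\eqref{lp:early} makes $C$ monotone. Constraint~\eqref{lp:local} says that a local copy of $w$ requires a local copy of each recent predecessor. Constraints~\eqref{lp:size} and~\eqref{lp:path} limit the recent local copies. We cannot impose~\eqref{lp:path} on all chains: a slow machine with many processors may rerun a chain in parallel after a fast machine has produced its results.

To separate~\eqref{lp:size}, collect the positive terms. To separate~\eqref{lp:path}, find a heaviest path in an acyclic graph. The ellipsoid method therefore solves $\LP(T)$ in polynomial time.

\begin{lemma}[\textbf{Validity of the relaxation}]
\label{lem:valid}
If $T\ge\opt+\dmax$, then $\LP(T)$ is feasible.
\end{lemma}
\begin{proof}
Take a schedule of makespan at most $T$. Each machine it uses has $1/s_i\le T$, so its group has $\delta_k\le T$.

\BfPara{LP solution}
Fix a first-finishing copy of each job $v$, and define $C$ and $x$ from these copies. If $x_{v,k}=0$, set the corresponding $y$ and $e$ to $0$. Otherwise, let $i$ be the machine of the fixed copy. Set $y_{u,v,k}=1$ if $u=v$ or a copy of $u$ finishes on $i$ by time $C_v-1/s_i$. Set $e_{u,v,k,\ell}=1$ if $C_v-C_u\ge\ell$. The remaining $y$ and $e$ are $0$. Let $q_u$ be the sum of $1/Q_k$ over the groups that run $u$.

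\BfPara{Feasibility}
Constraints~\eqref{lp:basic}, \eqref{lp:early}, and~\eqref{lp:price} are immediate. Group $k$ runs at most $TQ_k$ copies, which gives~\eqref{lp:load}. For the rest, fix $v,k,i$ as above with $x_{v,k}=1$.

Suppose a copy of $w$ finishes on $i$ by time $C_v$, and $u\prec w$ satisfies $C_v-C_u<\ell\le d_k(u,w)$. By~\eqref{eq:rounded}, this copy starts before $C_u+\rho_i+\din w+\dout u$. Hence a copy of $u$ finishes on $i$ before this copy of $w$ starts. This proves~\eqref{lp:local}.

A job with a positive term in~\eqref{lp:size} has a copy finishing on $i$ in $(C_v-\ell,\,C_v-1/s_i]$. All such copies run inside one interval of length $\ell$, so there are at most $\ell s_im_i\le\ell c_k$ of them. For~\eqref{lp:path}, take the segment of $A$ from its first positive term to its last. Every $u$ in the segment has $C_v-C_u<\ell$. Applying the preceding paragraph backwards along the segment gives non-overlapping copies of its jobs on $i$, all inside that interval. The segment thus has at most $\ell s_i\le\ell\bar s_k$ jobs.
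\end{proof}

Fix the least power of two $T\ge1+\dmax$ for which $\LP(T)$ is feasible, and fix a solution. Then
\[
T\le2(\opt+\dmax)\le4n\qquad\text{and}\qquad J=O(\log n).
\]
For $X\subseteq V$ we write $q(X)=\sum_{u\in X}q_u$. When $v$ is fixed and $\cK$ is a set of groups, we write $x(\cK)$, $y_u(\cK)$, and $e_{u,\ell}(\cK)$ for the sums of $x_{v,k}$, $y_{u,v,k}$, and $e_{u,v,k,\ell}$ over $k\in\cK$.

\subsection{Rounding the solution on unit machines}
\label{sec:round}

Assume now that the machines are unit, so $c_k=1$ and $Q_k=n_k$. Let $E_v=24C_v$.

\begin{lemma}
\label{lem:unitround}
We can compute for each job $v$ a scale $\hat\delta_v\ge a_v$, with $\hat\delta_v\le1+\dmax$, and a group $\hat k(v)$ maximizing $Q_k$ subject to $\delta_k\le\hat\delta_v$, such that:
\begin{enumerate}[label=(\alph*),nosep]
\item for each scale $\ell$, at most $2\ell$ jobs $u\prec v$ satisfy both $\max\{\hat\delta_v,b_u\}\ge\ell$ and $E_v-E_u\le3\ell$;
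\item $1/Q_{\hat k(v)}\le4q_u$ whenever $u\preceq v$ and $E_v-E_u\le3b_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta^*$ be a median of the values $\delta_k$ under the distribution $(x_{v,k})_k$. Both $\cK^+=\{k:\delta_k\ge\delta^*\}$ and $\cK^-=\{k:\delta_k\le\delta^*\}$ then have mass at least $1/2$. Put $\hat\delta_v=\max\{\delta^*,a_v\}$.

Let $A$ be the set in (a). For $u\in A$ we have $e_{u,\ell}(\cK^+)\le1/8$ by~\eqref{lp:early}, and $d_k(u,v)\ge\ell$ for all $k\in\cK^+$. Constraint~\eqref{lp:local} with $w=v$ gives
\[
y_u(\cK^+)-e_{u,\ell}(\cK^+)\ge x(\cK^+)-1/4\ge x(\cK^+)/2 .
\]
Summing~\eqref{lp:size} over $\cK^+$ yields $|A|\le2\ell$.

For (b), we have $y_u(\cK^-)\ge1/2-1/8$. This is clear if $u=v$, and otherwise follows from~\eqref{lp:early} and~\eqref{lp:local} with $w=v$ and $\ell=b_u$. Since $Q_k\le Q_{\hat k(v)}$ on $\cK^-$, constraint~\eqref{lp:price} finishes the proof.
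\end{proof}

Next we form \emph{bags}, which are sets of jobs to be run together on one machine. The overlap test comes from~\cite{LR02}. Let $\eta\ge2$ be an integer parameter and let $r=1+\lfloor\log_\eta(3\rho)\rfloor$, with $\rho$ as in Theorem~\ref{thm:noout}.

\begin{alg}[Forming bags]
\label{alg:bags}
Job $v$ makes $r$ attempts, at times $2r(E_v+T-\hat\delta_v)+j\hat\delta_v$ for $j=1,\dots,r$. Initially $\tau_0(u)$ is undefined for all $u$. Process all attempts in order of time, breaking ties arbitrarily. Skip an attempt of $v$ if $\tau_0(v)$ is defined. Otherwise, if its time is $t$, let
\[
B^\circ=\{u\preceq v:\tau_0(u)\text{ is undefined}\},\qquad
B=B^\circ\cup\{u\preceq v:\tau_0(u)>t-\hat\delta_v\}.
\]
If $|B^\circ|\ge|B|/\eta$, then $v$ \emph{opens} the bag $B$, with time $t_B=t$, scale $\delta(B)=\hat\delta_v$, and group $k(B)=\hat k(v)$. In this case, set $\tau_0(u)=t$ for all $u\in B^\circ$.
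\end{alg}

\begin{lemma}
\label{lem:bags}
The sets $B^\circ$ of the opened bags partition $V$, and $\tau_0$ is monotone with values in $[0,50rT]$. Moreover:
\begin{enumerate}[label=(\alph*),nosep]
\item if $v$ opens $B$, then $|B|\le3\delta(B)$, and each $u\in B$ has $\hat\delta_u\le\delta(B)$ and $E_v-E_u<\delta(B)$;
\item if $u\notin B$ precedes a job of $B$, then $\tau_0(u)\le t_B-\delta(B)$;
\item $\sum_B|B|/Q_{k(B)}\le4\eta KT$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove by induction along $\prec$ that $\tau_0(v)$ is defined once the last attempt of $v$ has been processed. Consider an attempt of $v$ at time $t$. If $u\prec v$ has $E_u\le E_v-\hat\delta_v$ or $\hat\delta_u\ge2\hat\delta_v$, then its last attempt is at time
\[
2r(E_u+T-\hat\delta_u/2)\le2r(E_v+T-\hat\delta_v)\le t-\hat\delta_v .
\]
By induction, $u\notin B$. Lemma~\ref{lem:unitround}(a) now gives $|B|\le2\hat\delta_v+1\le3\hat\delta_v$. Since scales are powers of two, this proves (a).

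If the attempt fails, the set $B$ at the next attempt of $v$ is contained in the current $B^\circ$, because all values of $\tau_0$ assigned so far are at most $t$. After $r$ failures we would have $|B^\circ|<3\rho/\eta^r<1$, although $v\in B^\circ$. This completes the induction.

A job receives its value no earlier than its predecessors, so $\tau_0$ is monotone. Its range follows from $E_v\le24T$, and (b) follows from the definition of $B$. Finally, (a) implies $Q_{\hat k(u)}\le Q_{k(B)}$ for $u\in B$. Hence $|B|/Q_{k(B)}\le\eta\sum_{u\in B^\circ}1/Q_{\hat k(u)}\le4\eta\,q(B^\circ)$, and (c) follows from~\eqref{lp:load}.
\end{proof}

\subsection{Computing a schedule without job out-delays}

\begin{proof}[Proof of Theorem~\ref{thm:noout}]
Say that bag $B$ \emph{depends} on bag $B'$ if $t_{B'}\le t_B-\delta(B)$. Release $B$ exactly $4\delta(B)$ after the last bag it depends on finishes, or at time $4\delta(B)$ if there is no such bag. Whenever a machine is idle and a released bag of its group has not been started, the machine takes one such bag and runs its jobs in topological order.

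Let $w\in B$ and $u\prec w$. If $u\in B$, it runs earlier on the same machine. Otherwise, by Lemma~\ref{lem:bags}(b), it belongs to a bag on which $B$ depends. Its transfer takes $\rho_i+\din w<4\delta(B)$, by~\eqref{eq:rounded} and Lemma~\ref{lem:bags}(a). The schedule is therefore valid.

We bound the makespan by the chain argument of~\cite{Gra66,Jaf80,CS99}. Let $B_1$ finish last, and let $B_{j+1}$ finish last among the bags on which $B_j$ depends, for as long as there are any. Then $\sum_j\delta(B_j)\le50rT+T$. The release lag and execution of $B_j$ together take at most $7\delta(B_j)$. At all other times some $B_j$ is released and waiting, so every machine of its group is busy. By Lemma~\ref{lem:bags}(c), such times total at most $4\eta KT$. The makespan is $O((r+\eta K)T)$.

Taking $\eta=2$ gives $O(T\log\rho)$. If all machines have the same delays, then $K=1$, and $\eta=\lceil\sqrt{\log\rho}\,\rceil$ gives $O(T\log\rho/\log\log\rho)$.
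\end{proof}

\subsection{Computing a schedule with job out-delays}
\label{sec:tools}

We now state two tools, which are proved in Sections~\ref{sec:layout} and~\ref{sec:retime}. Both apply to arbitrary speeds and sizes. The first converts the following structure into a schedule.

\begin{definition}
A \emph{layout} consists of a power of two $Z>T$, a monotone function $\tau:V\to[0,Z)$, and a partition of $V$ into \emph{bundles}. Each bundle $\beta$ has a group $k(\beta)$ and a scale $\delta(\beta)\ge\delta_{k(\beta)}$. Its jobs $v$ inherit these as $k(v)$ and $\delta(v)$. The \emph{local set} $P(v)$ is the smallest set that contains $v$ and satisfies
\begin{equation}
\label{eq:closure}
w\in P(v),\quad u\prec w,\quad \tau(v)-\tau(u)<\max\{\delta(v),a_w,b_u\}\quad\Longrightarrow\quad u\in P(v).
\end{equation}
\end{definition}

\BfPara{Cells}
A layout determines a tree of \emph{cells}. A cell is a set $X$ of jobs together with a half-open window containing $\tau(X)$. Its \emph{length} $\ell$ is the length of the window. The root is $V$ with window $[0,Z)$. In a cell $X$, let
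\[
X_0=\{u\in X:\ u\preceq v\text{ for some }v\in X\text{ with }\delta(v)=\ell\}.
\]
Let $X_1$ and $X_2$ consist of the jobs of $X\setminus X_0$ in the first and second halves of the window. The children of $X$ are the connected components of $X_1$ and of $X_2$, each with its half window.

By induction, every job in a cell of length $\ell$ has $\delta(v)\le\ell$. In particular, cells of length $1$ have no children. Cells of equal length are disjoint, and cells of length at most $T$ are connected.

\BfPara{Tasks}
A \emph{task} is a set of jobs with a group and a set of arcs that prescribe an order of execution. A cell $X$ of length $\ell$ has two kinds of task.
\begin{itemize}
\item For each bundle $\beta$ with $\delta(\beta)=\ell$, the \emph{bundle task} $A_\beta(X)$ consists of all $u\in X$ with $u\preceq v$ for some $v\in\beta\cap X$. Its group is $k(\beta)$, and each pair $u\prec w$ in it is an arc.
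\item Call a pair $u\prec w$ \emph{slow} if $\max\{a_w,b_u\}>\ell$. For each group $k$, the \emph{copy task} $H_k(X)$ consists of all $u\in X$ for which there are $v\in X$ with $k(v)=k$ and $w\in P(v)\cap X$ such that $u\prec w$ is slow. Its arcs are the slow pairs in it.
\end{itemize}
All tasks are empty when $\ell>T$. By~\eqref{eq:closure},
\begin{equation}
\label{eq:member}
\text{each job in a task of group $k$ in $X$ lies in $P(v)$ for some $v\in X$ with $k(v)=k$.}
\end{equation}
The layout is \emph{light} if every task of group $k$ in a cell of length $\ell$ has at most $6\ell c_k$ jobs, and every directed path of its arcs has at most $6\ell\bar s_k$ jobs. The \emph{load} of a cell is
\[
\lambda(X)=\max_k\ \frac{\text{sum of the sizes of the tasks of group $k$ in $X$}}{Q_k}.
\]

\begin{lemma}[\textbf{Scheduling a layout}]
\label{lem:layout}
Given a light layout with $Z\le n^{O(1)}$, we can compute in polynomial time a schedule of makespan $O\big(Z\log Z+\sum_X\lambda(X)\big)$, where the sum is over all cells.
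\end{lemma}

The second tool is used to make a layout light. In its statement, $\theta(z)$ is the time from which $z$ is eligible to serve as a common successor.

\begin{lemma}[\textbf{Common successors}]
\label{lem:retime}
Let $D>T$ be a power of two, let $E:V\to[0,D)$ be monotone, and let $\theta:V\to\mathbb Q\cup\{\pm\infty\}$ be arbitrary. We can compute in polynomial time a monotone $\psi\ge0$ with $\max\psi=O(D\log^2n)$ and the following property. Let $\ell$ be a scale, and let $X$ be a connected set in which the $\psi$-values of comparable jobs differ by less than $\ell$. Then there is an $\alpha$ such that:
\begin{enumerate}[label=(\alph*),nosep]
\item $E_u\in[\alpha,\alpha+\ell)$ for all $u\in X$;
\item for each $t\in\{\alpha-2\ell,\alpha+3\ell\}$, if some $w\in X$ has $\theta(w)\le t$, then some $z\in V$ with $\theta(z)\le t$ satisfies $u\preceq z$ for all $u\in X$.
\end{enumerate}
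\end{lemma}

If $\tau-\psi$ is monotone, then every cell of length $\ell\le T$ meets the hypothesis on $X$.

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Run Algorithm~\ref{alg:bags} with $\eta=2$. Apply Lemma~\ref{lem:retime} with $D=32T$ and $\theta=E$, and put $\tau=\tau_0+\psi$. The bundles are the sets $B^\circ$, with the groups and scales of their bags. This is a layout with $Z=O(T\log^2n)$. Consider a cell $X$ of length $\ell\le T$.

\BfPara{Bundle tasks}
Let $\beta=B^\circ$ have scale $\ell$, and let $u\preceq v$ with $u\in X$ and $v\in\beta\cap X$. Then $t_B-\tau_0(u)\le\tau(v)-\tau(u)<\ell$, so $u\in B$ by Lemma~\ref{lem:bags}(b). Thus $A_\beta(X)\subseteq B$ has at most $3\ell$ jobs. The tasks of $\beta$ in different cells are disjoint. By Lemma~\ref{lem:bags}(c), bundle tasks contribute at most $8KT$ to $\sum_X\lambda(X)$.

\BfPara{Copy tasks}
Each $w\in X$ has $a_w\le\hat\delta_w\le\delta(w)\le\ell$. Hence each $u\in H_k(X)$ has $b_u>\ell$, and it strictly precedes some $v\in X$ with $k(v)=k$. Lemma~\ref{lem:retime} with $t=\alpha+3\ell$ gives a single job $z$ such that $u\prec z$ and $E_z-E_u\le3\ell$ for all these $u$. By Lemma~\ref{lem:unitround}(a), $|H_k(X)|\le2\ell$. The layout is therefore light.

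For $u$ and $v$ as above, let $v'$ be the job that opened the bag $B$ with $v\in B^\circ$. Then $u\prec v'$ and $\hat k(v')=k$. Also $E_{v'}-E_u<\delta(v)+\ell\le2\ell$, so $1/Q_k\le4q_u$ by Lemma~\ref{lem:unitround}(b). It follows that $\max_k|H_k(X)|/Q_k\le4q(X)$. Summing over the cells of each of the $J$ scales gives at most $4JKT$.

Thus $\sum_X\lambda(X)=O(T\log^2n)$, and Lemma~\ref{lem:layout} gives makespan $O(T\log^3n)$.
\end{proof}

\section{Machine Delays and Job Delays on Related Multiprocessors}
\label{sec:general}

This section proves Theorem~\ref{thm:general}. We keep the groups and the linear program of Section~\ref{sec:unit}, but round the solution differently and form no bags.

\subsection{Rounding the solution on general machines}

Let $\varepsilon=1/(4J)$ and redefine $E_v=16C_v/\varepsilon$. Once a group $k(v)$ has been chosen, the \emph{cost} of a chain $v=w_0\succ w_1\succ\dots\succ w_h=u$ is
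\[
\sum_{j=1}^h\frac{E_v-E_{w_j}}{d_{k(v)}(w_j,w_{j-1})}.
\]
We say that $u\preceq v$ is \emph{tied} to $v$ if some such chain has cost at most $4$. Let $N_\ell(v)$ be the set of jobs $u\prec v$ that are tied to $v$ and satisfy $E_v-E_u\le3\ell$.

\begin{lemma}
\label{lem:genround}
We can choose the groups $k(v)$ so that, for every job $v$ and scale $\ell$:
\begin{enumerate}[label=(\alph*),nosep]
\item $|N_\ell(v)|\le2\ell c_{k(v)}$;
\item each $(k(v),\ell)$-path in $N_\ell(v)$ has at most $2\ell\bar s_{k(v)}$ jobs;
\item $1/Q_{k(v)}\le8Jq_u$ for each $u$ tied to $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $v$. For some scale $\delta$, the groups with $\delta_k=\delta$ have mass at least $1/J=4\varepsilon$ under $(x_{v,k})_k$. Consider only these groups. For a parameter $f\in\{c,\bar s,Q\}$, call $k$ \emph{$f$-poor} if the groups $k'$ with $f_{k'}\le f_k$ have mass less than $\varepsilon$. The $f$-poor groups together have mass less than $\varepsilon$, as one sees by taking the $f$-poor group with the largest $f_k$. So some group is poor for none of the three parameters, and we choose it as $k(v)$. Each set $\cK_f=\{k:\delta_k=\delta,\ f_k\le f_{k(v)}\}$ then has $x(\cK_f)\ge\varepsilon$.

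Let $u$ be tied to $v$. All groups in $\cK_f$ have $d_k=d_{k(v)}$. Apply~\eqref{lp:local} and~\eqref{lp:early} to each step of a chain of cost at most $4$, using the scale $d_{k(v)}(w_j,w_{j-1})$ at step $j$. This gives
\[
y_u(\cK_f)\ge x(\cK_f)-4\cdot\varepsilon/16\ge\varepsilon/2 .
\]
With $f=Q$, part (c) follows from~\eqref{lp:price}. If $u\in N_\ell(v)$, then also $e_{u,\ell}(\cK_f)\le\varepsilon/4$, so
\[
y_u(\cK_f)-e_{u,\ell}(\cK_f)\ge x(\cK_f)-\varepsilon/2\ge x(\cK_f)/2 .
\]
Summing~\eqref{lp:size} over $\cK_c$ proves (a), and summing~\eqref{lp:path} over $\cK_{\bar s}$ proves (b).
\end{proof}

\subsection{Computing a schedule from the rounded solution}

An arbitrary common successor no longer suffices, since its machine may be much more powerful than the one that must run the task. We therefore use two families of eligibility functions.
\begin{itemize}
\item For each value $c$ taken by the $c_k$, let $\theta_c(z)=E_z$ if $c_{k(z)}=c$, and $\theta_c(z)=+\infty$ otherwise.
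\item For each power of two $p\in[1,2n]$, let $\theta'_p(z)$ be the $(p+1)$-st largest entry of $(E_u)_{u\preceq z}$, or $-\infty$ if there are at most $p$ entries. Thus $\theta'_p(z)\le t$ exactly when at most $p$ jobs $u\preceq z$ have $E_u>t$.
\end{itemize}
There are $O(\log n)$ functions in all. Apply Lemma~\ref{lem:retime} to each, with $D$ the least power of two above $64JT$. Let $\Psi$ be the sum of the resulting functions $\psi$, and put
\[
\tau(v)=J\cdot E_v+\Psi(v).
\]
For each group $k$, the jobs with $k(v)=k$ form one bundle, of group $k$ and scale $\delta_k$. This is a layout with $Z=O(D\log^3n)=O(T\log^4n)$. Note that the maximum in~\eqref{eq:closure} now equals $d_{k(v)}(u,w)$.

\begin{lemma}
\label{lem:closure}
Each $w\in P(v)$ is reached from $v$ by a chain of cost at most $1$. Consequently, if $w\in P(v)$, $u\prec w$, $d_{k(v)}(u,w)\ge\ell$, and $E_v-E_u\le3\ell$, then $u\in N_\ell(v)$.
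\end{lemma}
\begin{proof}
Take a shortest derivation $v=w_0\succ\dots\succ w_h=w$ by rule~\eqref{eq:closure}. For $j\ge2$, the rule derives $w_j$ from $w_{j-1}$ but not from $w_{j-2}$. These two applications differ only in the in-delay, so
\[
a_{w_{j-2}}\le\tau(v)-\tau(w_j)<a_{w_{j-1}} .
\]
Hence $a_{w_0},\dots,a_{w_{h-1}}$ are distinct scales, and $h\le J$. Since $\Psi$ is monotone,
\[
J(E_v-E_{w_j})\le\tau(v)-\tau(w_j)<d_{k(v)}(w_j,w_{j-1}),
\]
so each step costs less than $1/J$. For the second statement, appending $u$ adds at most $3$ to the cost.
\end{proof}

\begin{lemma}
\label{lem:light}
The layout is light, and $\sum_X\lambda(X)\le16J^2KT$.
\end{lemma}
\begin{proof}
Consider a nonempty task of group $k$ in a cell $X$ of length $\ell\le T$. By~\eqref{eq:member}, $X$ contains a job of group $k$. Hence $\ell\ge\delta_k\ge1/\bar s_k$, and $\ell c_k\ge\ell\bar s_k\ge1$. By Lemma~\ref{lem:retime}(a), the values of $E$ on $X$ differ by less than $\ell$.

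\begin{claim}
Each directed path in the task has at most $3\ell\bar s_k$ jobs.
\end{claim}
\begin{proof}
For either kind of task, such a path $u_1\prec\dots\prec u_h$ is a $(k,\ell)$-path. By~\eqref{eq:member}, $u_h\in P(v)$ for some $v\in X$ with $k(v)=k$. Since $\tau(v)-\tau(u_j)<\ell$, rule~\eqref{eq:closure} puts every $u_j$ in $P(v)$. By Lemma~\ref{lem:closure}, $u_1,\dots,u_{h-1}\in N_\ell(v)$. Lemma~\ref{lem:genround}(b) gives $h\le2\ell\bar s_k+1$.
\end{proof}

\begin{claim}
The task has at most $6\ell c_k$ jobs.
\end{claim}
\begin{proof}
Suppose first that there are $v\in X$ with $k(v)=k$ and $w\in P(v)\cap X$ with $\max\{\delta_k,a_w\}\ge\ell$. Let $[\alpha,\alpha+\ell)$ be the interval containing $E(X)$. (The proof of Lemma~\ref{lem:retime} takes $\alpha$ to be a multiple of $\ell$, so it is the same for all eligibility functions.) By Lemma~\ref{lem:closure}, every $u\prec w$ with $E_u>\alpha-2\ell$ lies in $N_\ell(v)$. So the number of jobs $u\preceq w$ with $E_u>\alpha-2\ell$ is at most $2\ell c_k+1\le3\ell c_k$. Round this number up to a power of two $p\le6\ell c_k$. Then $\theta'_p(w)\le\alpha-2\ell$, and Lemma~\ref{lem:retime}(b) gives a job $z$ above all of $X$ with $\theta'_p(z)\le\alpha-2\ell$. Every $u\in X$ has $u\preceq z$ and $E_u>\alpha-2\ell$. Therefore $|X|\le p$.

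Otherwise $\delta_k<\ell$, so the task is $H_k(X)$, and each of its jobs $u$ has $b_u>\ell$. A job $v\in X$ of group $k$ has $\theta_{c_k}(v)\le\alpha+3\ell$. Lemma~\ref{lem:retime}(b) gives a job $z$ above all of $X$ with $c_{k(z)}=c_k$ and $E_z\le\alpha+3\ell$. Each $u\in H_k(X)$ strictly precedes a job of $X$, so $u\prec z$. The one-step chain from $z$ to $u$ has cost at most $3$. Hence $H_k(X)\subseteq N_\ell(z)$, which has at most $2\ell c_k$ jobs.
\end{proof}

These claims show that the layout is light. By~\eqref{eq:member} and Lemmas~\ref{lem:closure} and~\ref{lem:genround}(c), each job $u$ in a task of group $k$ has $1/Q_k\le8Jq_u$. A cell has at most two tasks of each group, so $\lambda(X)\le16J\,q(X)$. Summing over the cells of each of the $J$ scales and using~\eqref{lp:load} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemmas~\ref{lem:layout} and~\ref{lem:light}, we obtain makespan $O(Z\log Z+J^2KT)$. Here $Z=O(T\log^4n)$, $J=O(\log n)$, and $K=O(\log^3n)$. Both terms are $O(T\log^5n)$, and $T\le2(\opt+\dmax)$.
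\end{proof}

\section{Algorithm for Light Layouts}
\label{sec:layout}

This section proves Lemma~\ref{lem:layout}. We first build a \emph{relaxed schedule}, in which several cells can share a machine. It assigns each copy a machine and a half-open time interval, called its \emph{span}. Availability is required as though each copy started at the beginning of its span and finished at the end. The \emph{rate} of a copy is the reciprocal of the length of its span. On a machine of group $k$, each span must have length at least $1/\bar s_k$, and the spans containing any given instant must have total rate at most $3c_k$.

\begin{lemma}
\label{lem:relaxed}
A relaxed schedule of polynomial size and length can be converted in polynomial time into a schedule at most $24$ times as long.
\end{lemma}
\begin{proof}
Multiply all times by $24$, which preserves availability. Consider a machine $i$ of group $k$, and recall that $\bar s_k\le2s_i$ and $c_k\le4s_im_i$. Every span on $i$ now has length at least $12/s_i$, and the total rate at any instant is at most $s_im_i/2$.

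Divide time on $i$ into slots of length $1/s_i$. A span of length $\mu$ contains at least $\mu s_i-2\ge\mu s_i/2$ whole slots. Spread its copy evenly over them. Each slot receives total weight at most $(2/s_i)(s_im_i/2)=m_i$. By integrality of flows, we can assign every copy to one slot inside its span, with at most $m_i$ copies per slot. Shrinking spans preserves availability.
\end{proof}

Associate the machines of group $k$ with the $n_k$ equal half-open subintervals of $[0,1)$. A half-open interval $I\subseteq[0,1)$ \emph{owns} each machine whose subinterval it meets. It has \emph{share} $\sigma_k=\min\{1,|I|n_k\}$ of each machine it owns in group $k$.

To \emph{run} a collection of tasks on one such machine, form their disjoint union. Put a copy in layer $j$ if the longest directed path ending at it has $j$ jobs. Execute the layers in order, giving all copies in a layer of size $N'$ a common span of length $N'/(\sigma_kc_k)+1/\bar s_k$. This respects the arcs and uses rate at most $\sigma_kc_k$. If the tasks come from a cell of length $\ell$ and have total size $N$, then lightness bounds the time taken by
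\begin{equation}
\label{eq:run}
N/(\sigma_kc_k)+6\ell .
\end{equation}

Let $\Lambda(X)$ be the sum of $\lambda$ over $X$ and its descendants. It is positive, because every leaf has a nonempty bundle task. We call the following procedure on the root with $I=[0,1)$.

\begin{alg}[Scheduling a cell $X$ of length $\ell$ on an interval $I$]
\label{alg:cell}
Each step begins when the preceding step has ended on all machines.
\begin{enumerate}[nosep]
\item Assign the bundle tasks one at a time, each to a least loaded machine of its group owned by $I$. Run them.
\item For $h=1,2$:
\begin{enumerate}[nosep]
\item Wait for time $6\ell$.
\item For each $k$, run the restriction of $H_k(X)$ to $X_{<h}=X_0\cup\dots\cup X_{h-1}$ on \emph{every} machine of group $k$ owned by $I$.
\item Partition $I$ into intervals $I_Y$, one for each component $Y$ of $X_h$, with lengths proportional to $\Lambda(Y)$. Schedule all these $Y$ concurrently, each on its $I_Y$. Skip this step if $X_h$ is empty.
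\end{enumerate}
\end{enumerate}
\end{alg}

\begin{lemma}
\label{lem:feasible}
Algorithm~\ref{alg:cell} produces a relaxed schedule.
\end{lemma}
\begin{proof}
Step 1 executes all of $X_0$, so by induction a call executes all of $X$. Every span is long enough by construction.

\BfPara{Rates}
The calls that are running their own tasks at a given instant have disjoint intervals. Fix a machine of group $k$. The intervals contained in its subinterval have shares summing to at most $1$. At most two other intervals meet its subinterval, each with share at most $1$. The total rate is thus at most $3c_k$.

\BfPara{Availability}
We show that the following holds when the call on $(X,I)$ begins.
\begin{quote}
If $v\in X$, $w\in P(v)\cap X$, $u\prec w$, and $u\notin X$, then $u$ is available to $w$ on every machine of group $k(v)$ owned by $I$.
\end{quote}
This is vacuous at the root. Assume it for $X$. By~\eqref{eq:member}, it covers all predecessors outside $X$ of the copies run in Steps 1 and 2(b). A bundle task contains all predecessors in $X$ of its jobs, so Step 1 is valid.

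Fix $h$. The set $X_{<h}$ is closed under taking predecessors in $X$, and all its jobs have finished before the wait in Step 2(a). Let $v\in X$ have group $k$, let $w\in P(v)\cap X$, and let $u\in X_{<h}$ precede $w$. Let $i$ be a machine of group $k$ owned by $I$. There are two cases.
\begin{itemize}[nosep]
\item If $u\prec w$ is not slow, then $\rho_i+\din w+\dout u<6\ell$, by~\eqref{eq:rounded} and $\delta_k\le\delta(v)\le\ell$. So $u$ is available to $w$ on $i$ after the wait.
\item If $u\prec w$ is slow, then $u\in H_k(X)$, and $i$ runs $u$ in Step 2(b). If $i$ also runs $w$ in that step, the arc $(u,w)$ makes $u$ finish first.
\end{itemize}
Thus Step 2(b) is valid, and when it ends, $u$ is available to $w$ on $i$ in both cases.

Finally, let $Y$ be a component of $X_h$. A predecessor of a job of $Y$ lies in $Y$, in $X_{<h}$, or outside $X$. Every machine owned by $I_Y$ is also owned by $I$. Hence the invariant holds for $(Y,I_Y)$.
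\end{proof}

\begin{lemma}
\label{lem:time}
The call on a cell $X$ of length $\ell$ and an interval $I$ takes time at most $3\Lambda(X)/|I|+48\ell(1+\log\ell)$.
\end{lemma}
\begin{proof}
Let the bundle tasks of group $k$ have total size $N\le\lambda(X)Q_k$. If $|I|n_k\le1$, then $\sigma_kc_k=|I|Q_k$, and no machine receives more than $N$ jobs. Otherwise $\sigma_k=1$ and $I$ owns at least $|I|n_k$ machines, so none receives more than $N/(|I|n_k)+6\ell c_k$ jobs. In both cases,~\eqref{eq:run} shows that Step 1 takes at most $\lambda(X)/|I|+12\ell$. The same bound holds for each execution of Step 2(b), because
\[
\frac{|H_k(X)|}{\sigma_kc_k}=\max\left\{\frac{|H_k(X)|}{c_k},\frac{|H_k(X)|}{|I|Q_k}\right\}\le6\ell+\frac{\lambda(X)}{|I|}.
\]
With the two waits, the time outside recursive calls is at most $3\lambda(X)/|I|+48\ell$. This settles the case of a leaf.

Let $\Lambda_h$ be the sum of $\Lambda(Y)$ over the components $Y$ of $X_h$. Each of them has $\Lambda(Y)/|I_Y|=\Lambda_h/|I|$. By induction, Step 2(c) takes at most $3\Lambda_h/|I|+24\ell\log\ell$. The lemma follows from $\Lambda(X)=\lambda(X)+\Lambda_1+\Lambda_2$.
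\end{proof}

There are at most $n(1+\log Z)$ cells, so the algorithm runs in polynomial time. Applying Lemma~\ref{lem:time} to the root, and then Lemmas~\ref{lem:feasible} and~\ref{lem:relaxed}, proves Lemma~\ref{lem:layout}.

\section{Finding Common Successors at All Scales}
\label{sec:retime}

This section proves Lemma~\ref{lem:retime}. We first assign levels to sets so that nested sets on the same level have the same representative.

\begin{lemma}
\label{lem:levels}
Let $\mathcal F$ be a family of at most $n^2$ nonempty subsets of $V$. We can compute in deterministic polynomial time levels $\varphi(S)\in\{1,\dots,L\}$, where $L=O(\log^2n)$, and representatives $z(S)\in S$, with the following property. If $S\subseteq S'$ are in $\mathcal F$, then $\varphi(S)\le\varphi(S')$, and equality implies $z(S)=z(S')$.
\end{lemma}
\begin{proof}
Let $g=\lceil\ln(4n^2)\rceil$ and $\mathcal F_j=\{S\in\mathcal F:2^j\le|S|<2^{j+1}\}$. Form $R_j$ by including each job independently with probability $\pi=\min\{1,g/2^j\}$. For $S\in\mathcal F_j$,
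\[
\Pr[S\cap R_j=\varnothing]\le e^{-g},\qquad
\mathbb E\big[2^{|S\cap R_j|-5g}\big]=2^{-5g}(1+\pi)^{|S|}\le2^{-5g}e^{2g}\le e^{-g}.
\]
So $\sum_{S\in\mathcal F_j}\big(\mathbf 1[S\cap R_j=\varnothing]+2^{|S\cap R_j|-5g}\big)$ has expectation at most $1/2$. Its conditional expectations are sums of explicit products. Fixing the choices one job at a time, we find an $R_j$ for which the sum is at most $1/2$. Then $1\le|S\cap R_j|\le5g$ for all $S\in\mathcal F_j$.

For $S\in\mathcal F_j$, set $\varphi(S)=5gj+|S\cap R_j|$. Let $z(S)$ be the first element of $S\cap R_j$ in a fixed order of $V$. The level is monotone under inclusion and determines $j$. Nested sets of equal level therefore have the same intersection with $R_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:retime}]
For a job $u$ and a real $t$, let $U(u,t)=\{z\succeq u:\theta(z)\le t\}$. At most $n^2$ distinct nonempty sets arise. Apply Lemma~\ref{lem:levels} to them, and put $\varphi(\varnothing)=0$. The \emph{$\ell$-signature} of $u$ is
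\[
\big(\alpha,\ \varphi(U(u,\alpha-2\ell)),\ \varphi(U(u,\alpha+3\ell))\big),\qquad\text{where }\alpha=\ell\lfloor E_u/\ell\rfloor .
\]
The \emph{weight} of a pair $u\prec v$ is the sum of the scales $\ell$ at which their $\ell$-signatures differ. The weight of a chain is the total weight of its consecutive pairs. Let $\psi(v)$ be the largest weight of a chain ending at $v$. This is a longest path computation, and $\psi(v)-\psi(u)$ is at least the weight of $u\prec v$.

\BfPara{Common successors}
Let $X$ and $\ell$ be as in the lemma. Comparable jobs of $X$ have the same $\ell$-signature. By connectivity, so do all jobs of $X$, which gives (a). In (b), the set $U(w,t)$ contains $w$, so the common level of the sets $U(u,t)$, $u\in X$, is positive. If $u\prec v$ are in $X$, then $U(v,t)\subseteq U(u,t)$, so these two sets have the same representative. By connectivity, one job $z$ represents all the sets, and it has the required properties.

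\BfPara{The range of $\psi$}
Fix a chain. At scale $\ell$, the first coordinate of the signature changes at most $D/\ell$ times along the chain. These changes contribute weight at most $DJ$ in all. It remains to count changes of the other two coordinates within a window $[\alpha,\alpha+\ell)$.

For real $s$ and $t$, let $F(s,t)=\varphi(U(u,t))$, where $u$ is the first job of the chain with $E_u\ge s$. Put $F(s,t)=0$ if there is no such job. The function $F$ takes values in $[0,L]$, is nonincreasing in $s$, and is nondecreasing in $t$. Define
\[
\Gamma(\xi)=\int_0^DF(s,s+\xi)\,ds\ \in[0,DL].
\]

Fix an offset $\omega\in\{-2,3\}$. Along the part of the chain in $[\alpha,\alpha+\ell)$, the level of $U(u,\alpha+\omega\ell)$ is a nonincreasing integer. So it changes at most $F(\alpha,\alpha+\omega\ell)-F(\alpha+\ell,\alpha+\omega\ell)$ times. The two monotonicities of $F$ give
\begin{align*}
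\ell\,F(\alpha,\alpha+\omega\ell)&\le\int_{\alpha-\ell}^{\alpha}F\big(s,s+(\omega+1)\ell\big)\,ds,\\
\ell\,F(\alpha+\ell,\alpha+\omega\ell)&\ge\int_{\alpha+\ell}^{\alpha+2\ell}F\big(s,s+(\omega-2)\ell\big)\,ds .
\end{align*}
Sum over $\alpha=0,\ell,\dots,D-\ell$. The ranges of integration become $[-\ell,D-\ell]$ and $[\ell,D+\ell]$. Replacing either by $[0,D]$ changes its integral by at most $\ell L$. Thus the weight due to offset $\omega$ at scale $\ell$ is at most
\[
\Gamma\big((\omega+1)\ell\big)-\Gamma\big((\omega-2)\ell\big)+2\ell L .
\]
The difference here is $\Gamma(4\ell)-\Gamma(\ell)$ for $\omega=3$, and $\Gamma(-\ell)-\Gamma(-4\ell)$ for $\omega=-2$. In either case, its sum over $\ell=1,2,4,\dots,T$ telescopes to at most $2DL$. The terms $2\ell L$ sum to at most $4DL$. The chain therefore has weight at most $DJ+12DL=O(D\log^2n)$.
\end{proof}

\section{The Cost of Replacing Job Out-Delays by In-Delays}
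\label{sec:gap}

Given an instance $\mathcal I$, let $\mathcal I'$ be obtained by giving each job $v$ in-delay $\din v+\dout v$ and out-delay $0$. Claim~6.1.3 of~\cite{RSY} asserts that $\opt(\mathcal I')\le(\log\dmax)^2\opt(\mathcal I)+8\dmax\log\dmax$. The following instances violate this inequality for large $N$.

\begin{lemma}
For every integer $N\ge2$, there is an instance $\mathcal I$ with $N(N+1)$ jobs on $N$ unit machines without machine delays, such that $\dmax=N$, $\opt(\mathcal I)\le2N$, and $\opt(\mathcal I')\ge N^2$.
\end{lemma}
\begin{proof}
Take antichains $W_1,\dots,W_N$ of $N$ jobs each and further jobs $v_1,\dots,v_N$, ordered as
\[
W_1\prec v_1\prec W_2\prec v_2\prec\dots\prec W_N\prec v_N .
\]
Each $v_j$ has out-delay $N$, and all other delays are $0$. In step $2j-1$, let each machine run a different job of $W_j$. In step $2j$, let every machine run a copy of $v_j$. Only results with zero delay are transferred, so $\opt(\mathcal I)\le2N$.

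In $\mathcal I'$, each $v_j$ has in-delay $N$. Given any schedule, let $t_j$ be the first completion time of $v_j$, with $t_0=0$. No copy of a job of $W_j$ starts before $t_{j-1}$. The machine that first completes $v_j$ either runs all $N$ jobs of $W_j$ beforehand or receives one of them with delay $N$. In both cases $t_j\ge t_{j-1}+N$, so $t_N\ge N^2$.
\end{proof}

\end{document}
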